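\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Recursive moving frames for continuous invariantization]{Recursive moving frames for continuous invariantization: the optimal size of a weighted frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

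\begin{abstract}
Frame averaging makes a function invariant by averaging it over a few points of each orbit. Dym, Lawrence and Siegel showed that weights are needed if continuity is to be preserved. For clouds of $n$ points in $\R^d$ they constructed such weighted frames, of size of order $n^{d-1}$ for rotations and $n^{2(d-1)}$ for permutations. We show that for $n\ge 2d\ge 4$ the optimal size is $nd$ up to an absolute constant factor, for rotations, for permutations, and for both together. The upper bound is a case of a general theorem: every nontrivial orthogonal action of a compact group has a Lipschitz weighted frame whose size is at most the dimension of the orbit space. The construction arranges chains of relative sections in a tree and puts the transitions between branches in general position. We also give polynomial-time frames, treat equivariant averaging, and show that $\SO(d)$ has no continuous unweighted frame of bounded size when $n\ge d\ge2$.
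\end{abstract}

\keywords{Moving frame, frame averaging, canonicalization, relative section, point cloud}
\maketitle
\tableofcontents

\section{Introduction}

In geometric learning one often needs a function of a point cloud that ignores the orientation of the cloud, the labelling of its points, or both. An inexpensive way to obtain one is to move the input to a canonical position and then apply an arbitrary function \cite{Kaba}. More generally, one averages over a small set of positions, called a \emph{frame} \cite{Puny}. The cost of this procedure is the size of the frame. Its weakness is that it can turn a continuous function into a discontinuous one.

Dym, Lawrence and Siegel \cite{DLS} proved that this weakness is unavoidable for the usual actions on $n$ points in $\R^d$, unless the positions carry weights. They introduced \emph{robust} weighted frames, which preserve continuity; weighted ensembles of coordinate systems had been used in \cite{PC}. Their robust frames have size $n$ for $\SO(2)$, size of order $n^{d-1}$ for $\SO(d)$, and size of order $n^{2(d-1)}$ for the symmetric group $S_n$. For $S_n$ they reach linear size only on clouds of distinct points, and they prove a lower bound linear in $n$. They also show that $\SO(2)$ has no finite unweighted frame that preserves continuity. Their work leaves open how small a robust frame can be, and whether weights are necessary for $\SO(d)$ with $d\ge3$. To our knowledge these bounds have not been improved.

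Canonical positions are the subject of the moving frame method \cite{FO}, which can be carried out one subgroup at a time \cite{Kog}. Diehl, Prei\ss, Ruddy and Tapia \cite{DPRT} construct an orthogonal moving frame for log-signatures from a chain of \emph{relative sections}. Each section normalizes part of the data and leaves a smaller group to act on the rest. Their frame is defined on a Zariski-open set. We use the same mechanism, but keep a whole tree of such chains, so that every input is covered.

Write $N(G,V)$ for the least size of a robust frame. We show that
\[
N(G,V)\le \dim V/G-\dim V^G
\]
for every compact group $G$ acting orthogonally and nontrivially on $V$. Equality holds for some actions, and the frame can be chosen to preserve Lipschitz continuity. For point clouds with $n\ge d\ge 2$ we obtain
\begin{align*}
\lfloor d/2\rfloor\lfloor (n-d)/2\rfloor+1&\le N(G,\R^{d\times n})\le nd-\tbinom d2, && G=\SO(d),\ \Or(d),\\
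(d-1)\bigl(n-1-\log_2 (nd)\bigr)&\le N(G,\R^{d\times n})\le d(n-1), && G=S_n,
\end{align*}
and similar bounds for the product groups. For $\SO(3)$ the optimal size lies between $n-1$ and $3n-3$, where the frame of \cite{DLS} has size $n(n-1)$.

A small example shows where the difficulty lies. Rotating the first of two points of $\C$ to the positive axis sends
\[
(\varepsilon e^{i\theta},1)\longmapsto(\varepsilon,e^{-i\theta}),
\]
which has no limit as $\varepsilon\to0$. For $n$ points in the plane, this is repaired by letting each point $x_i$ serve as the pivot with weight proportional to $|x_i|^2$. In space a second pivot is needed. Near a collinear cloud, the weights of the first pivot must not depend on the direction of the tiny transverse components. So each first pivot needs its own family of second pivots, and the counts multiply. Our observation is that they can be made to add. We use a single pivot except in thin transition zones, and we choose these zones independently on different branches. The number of zones that can meet is then limited by the dimension of the orbit space.

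For free actions, a bound by the dimension is classical \cite{Sch}, and robust frames are a form of the analog and distributional categories of \cite{KW,DJ}. What is new in the upper bound is its validity across all singular strata. One of our lower bounds adapts the rational cup-length estimate of \cite{DJ} and the transfer of \cite{Smi}.

Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:upper} constructs the frames, including an equivariant version, and Section~\ref{sec:lower} proves the lower bounds. In Section~\ref{sec:clouds} we give frames for rotations and for permutations that can be evaluated in polynomial time. Section~\ref{sec:disc} lists remaining questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a finite-dimensional Euclidean space and $G$ is a closed subgroup of $\Or(V)$. We write $G_v$ for the stabilizer of $v$ and $V^G$ for the subspace of fixed vectors. A point cloud is a matrix in $\R^{d\times n}$ whose columns are its points.

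\subsection{Weighted frames}

\begin{definition}
A \textbf{robust frame} for $(G,V)$ assigns to each $v\in V$ a finitely supported probability measure $\nu_v$ on the orbit $Gv$, so that $\nu_{gv}=\nu_v$ for all $g\in G$ and $v\mapsto\nu_v$ is weakly continuous. Its \textbf{size} is the supremum of the number of atoms of $\nu_v$. The least size of a robust frame is denoted by $N(G,V)$.
\end{definition}

The associated \textbf{invariantization} of a function $f$ is $\iota(f)(v)=\int f\,d\nu_v$. It is invariant, it equals $f$ if $f$ is invariant, and it is continuous if $f$ is. We call the frame \textbf{$L$-Lipschitz} if $W_1(\nu_v,\nu_w)\le L|v-w|$, where $W_1$ is the $1$-Wasserstein distance. Then $\iota$ multiplies Lipschitz constants by at most $L$.

\begin{remark}
In \cite{DLS} a weighted frame is a family of measures $\mu_v$ on $G$, acting by $f\mapsto\int f(g^{-1}v)\,d\mu_v(g)$. The image of $\mu_v$ under $g\mapsto g^{-1}v$ is our $\nu_v$. Conversely, $\nu_v$ is lifted by choosing one group element for each atom. The equivariance and continuity conditions of \cite{DLS} are imposed after averaging over $G_v$, and they amount to the two conditions above. Hence the least sizes agree.
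\end{remark}

We say that a frame has \textbf{discrete weights} if, for some integer $M$, all its atoms have mass in $\frac1M\Z$. An unweighted frame, which averages uniformly over at most $N$ elements, has discrete weights with $M=N!$.

\subsection{Relative sections}

Let $H\subset G$ be a closed subgroup with $V^H\ne V$. For $x\in V$, let $x'$ be the component of $x$ orthogonal to $V^H$. Suppose that $K\subset H$ is closed and that $\pi$ is an $H$-equivariant map from an invariant subset of $V$ to $H/K$. Then each $H$-orbit in the domain of $\pi$ meets the fibre over the identity coset in exactly one $K$-orbit. This fibre is a relative section in the spirit of \cite{DPRT}. Passing to it defines the $H$-invariant map
\[
s(x)=Kg^{-1}x\in V/K,\qquad\text{where }\pi(x)=gK.
\]
We give $V/K$ the quotient metric. For a map $F$ into a metric space, put
\[
|DF|(x)=\limsup_{y\to x}\frac{\dist(F(y),F(x))}{|y-x|}.
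\]

\begin{definition}\label{def:rule}
A \textbf{pivot rule} for $H$ is an ordered list of triples $(h_i,H_i,\pi_i)$, $1\le i\le r$. Here the \textbf{test} $h_i\colon V\setminus V^H\to\R$ is $H$-invariant, $H_i\subset H$ is a closed subgroup with $V^{H_i}\neq V^H$, and $\pi_i\colon\{h_i>1/2\}\to H/H_i$ is continuous and $H$-equivariant. We require that:
\begin{enumerate}[label=(\roman*)]
\item $h_i$ and $\pi_i$ are semialgebraic and depend only on $x'/|x'|$;
\item $\max_i h_i(x)\ge2$ for every $x\notin V^H$;
\item there are constants $\kappa,\lambda\ge1$ with $|Dh_i|(x)\le\kappa/|x'|$ and $|Ds_i|\le\lambda$, where $s_i$ is the map defined by $\pi_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rule}
Every closed subgroup $H$ with $V^H\neq V$ has a pivot rule in which each $H_i$ is the stabilizer in $H$ of a vector outside $V^H$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $(V^H)^\perp$, and write $u=x'/|x'|$. For $p\in\Sigma$ the orbit $Hp\cong H/H_p$ is a compact submanifold. Choose $r_p>0$ so that the nearest-point projection onto $Hp$ is defined and smooth within distance $3r_p$ of the orbit. Put
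\[
h_p(x)=4-2\dist(u,Hp)/r_p,
\]
and let $\pi_p(x)$ be the point of $Hp$ nearest to $u$. The map $\pi_p$ is equivariant. On $\{h_p>1/2\}$ we have $\dist(u,Hp)<2r_p$, so there it has bounded derivative with respect to $u$.

Finitely many of the sets $\{\dist(\cdot,Hp)<r_p\}$ cover $\Sigma$, and this gives (ii). Compact linear groups are algebraic, which gives (i).

For (iii), note that $|Du|\le 1/|x'|$. Thus $g$ with $\pi_p(x)=gH_p$ can locally be chosen with derivative $O(1/|x'|)$. Since $g^{-1}x=(x-x')+g^{-1}x'$, this bounds $|Ds_p|$. Finally, $H_p$ fixes $p\notin V^H$.
\end{proof}

Up to a change of variable, these tests are the max filters of \cite{CIMP}.

\subsection{Tools from real geometry and topology}

We use the following known facts.
\begin{enumerate}[label=(T\arabic*)]
\item The orbit space of an invariant semialgebraic set is semialgebraic, through a generating set of polynomial invariants. Semialgebraic maps and closures do not increase dimension \cite{BCR}.
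\item If $M\ge k$, then $M$ real polynomials of degree at most $D$ in $k$ variables realize at most $(8eDM/k)^k$ sign patterns in $\{-,0,+\}^M$ \cite{War,PR}.
\item Cohomology means sheaf cohomology with rational coefficients. A class that vanishes on a subset of a metrizable space vanishes on a neighbourhood of it \cite[Section 6.6]{Spa}. Consequently, if $c$ vanishes on each of $N$ subsets that cover the space, then $c^N=0$.
\item Put $a=\lfloor d/2\rfloor$ and $b=\lfloor(n-d)/2\rfloor$. The Pontryagin classes of the tautological bundle generate a subring of $H^*(\mathrm{Gr}_d(\R^n))$ which, after halving degrees, is isomorphic to $H^*(\mathrm{Gr}_a(\C^{a+b}))$, with $p_1$ corresponding to $c_1$ \cite{Bor,Car}. In particular $p_1^{ab}\ne0$.
\item For a prime $p$, there is no equivariant map from a sphere $S^m$ with a free $\Z/p$-action to a free $\Z/p$-complex of dimension less than $m$ \cite{Dold}.
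\end{enumerate}

\section{Robust frames for compact groups}\label{sec:upper}

\subsection{The tree of sections}\label{sec:tree}

We build a rooted tree whose nodes carry subgroups of $G$. The root carries $G$. At a node with group $H$ and $V^H\ne V$, choose a pivot rule and attach one child with group $H_i$ for each $i$. The fixed subspace grows along every edge, so the tree is finite.

To each edge $e$ we assign a \textbf{window}, that is, a nonempty interval $I_e=(a_e,b_e)\subset[1,2]$. Let $\varphi_e$ be the continuous function equal to $0$ up to $a_e$, equal to $1$ from $b_e$ on, and affine in between. At a node with outgoing edges $1,\dots,r$, put
\[
w_i(x)=\varphi_i(h_i(x))\prod_{l<i}\bigl(1-\varphi_l(h_l(x))\bigr),\qquad x\notin V^H.
\]
These weights describe trying the pivots in order and accepting the $i$th with probability $\varphi_i(h_i(x))$. They sum to $1$ by Definition~\ref{def:rule}(ii).

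Starting from the leaves, define at each node
\begin{equation}\label{eq:rec}
\nu_x=\delta_x\quad\text{if }x\in V^H,\qquad
\nu_x=\sum_i w_i(x)\,\nu^{(i)}_{s_i(x)}\quad\text{otherwise}.
\end{equation}
Here $\nu^{(i)}$ is the family attached to the $i$th child, and terms of weight zero are omitted.

\begin{proposition}\label{prop:lip}
For any choice of windows, \eqref{eq:rec} defines a Lipschitz robust frame for $(H,V)$ at each node. If the frames of the children are $L$-Lipschitz with $L\ge1$, and the $r$ windows at the node have length at least $\varepsilon$, then the frame at the node has Lipschitz constant at most $\lambda L+2r\kappa/\varepsilon$.
\end{proposition}

\begin{proof}
At a leaf the frame is $x\mapsto\delta_x$, with constant $1$. At other nodes we use induction. The family $\nu^{(i)}$ is $H_i$-invariant, so \eqref{eq:rec} is well defined. It is $H$-invariant, and $\nu_x$ is supported on $Hx$. Since $V$ is convex, it suffices to bound $|D\nu|$ at every point.

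If $x\in V^H$, every point of $Hy$ is at distance $|y-x|$ from $x$. Hence $W_1(\nu_x,\nu_y)=|y-x|$.

Let $x\notin V^H$, and let $y$ be close to $x$. Every index with $w_i(x)>0$ or $w_i(y)>0$ satisfies $h_i>1/2$ at both points. The total variation distance between the weight vectors $w(x)$ and $w(y)$ is at most $\sum_l|\varphi_l(h_l(x))-\varphi_l(h_l(y))|$, as one sees by coupling the successive trials. The orbit $Hy$ has diameter at most $2|y'|$. Changing first the measures and then the weights gives
\[
W_1(\nu_x,\nu_y)\le L\sum_iw_i(x)\dist(s_i(x),s_i(y))+\frac{2|y'|}{\varepsilon}\sum_l|h_l(x)-h_l(y)|.
\]
Divide by $|y-x|$, let $y\to x$, and apply Definition~\ref{def:rule}(iii).
\end{proof}

\subsection{The size of the frame}

An input $v$ has a \textbf{state} at certain nodes. At the root its state is $Gv$. If its state at a node is $Hx$, with $x\notin V^H$ and $h_i(x)>1/2$, then its state at the $i$th child is $s_i(x)$. For the $i$th edge $e$ leaving a node, put
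\[
t_e(v)=h_i(x)
\]
whenever the state $Hx$ is defined and $x\notin V^H$. The functions $t_e$ do not depend on the windows. They are semialgebraic and $G$-invariant. They are also unchanged by positive scaling and by translation by $V^G$, because every $s_i$ commutes with these operations.

Now fix the windows and the input. A node is \textbf{reached} if it receives positive weight when \eqref{eq:rec} is expanded from the root. At a reached node whose state is not fixed by $H$, the edges up to and including the first one with $t_e(v)\ge b_e$ are \textbf{examined}. An examined edge is \textbf{undecided} if $t_e(v)\in I_e$.

\begin{lemma}\label{lem:count}
The number of atoms of $\nu_v$ is at most one plus the number of undecided edges.
\end{lemma}

\begin{proof}
A reached node with fixed state has no reached children and contributes one atom. Any other reached node has one reached child for each of its undecided edges, and exactly one more. So the subtree of reached nodes has one more terminal node than there are undecided edges.
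\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $V^G\ne V$, and let $m=\dim V/G-\dim V^G$. Then $(G,V)$ has a Lipschitz robust frame of size at most $m$.
\end{theorem}

\begin{proof}
Build the tree using Lemma~\ref{lem:rule}. Let $\Sigma$ be the unit sphere of $(V^G)^\perp$, so that $\dim\Sigma/G=m-1$. For each set $S$ of $m$ edges, let
\[
T_S=\{(t_e(v))_{e\in S}: v\text{ lies in the domain of every }t_e,\ e\in S\}\subset\R^S .
\]
This is the image of a semialgebraic subset of $\Sigma/G$ under a semialgebraic map. By (T1), its closure has dimension at most $m-1$, and therefore measure zero.

There are finitely many $S$. We can thus choose numbers $\tau_e\in(1,2)$ such that $(\tau_e)_{e\in S}\notin\overline{T_S}$ for all $S$. For sufficiently short windows $I_e$ around the $\tau_e$, the box $\prod_{e\in S}I_e$ misses $T_S$ for all $S$. Then no input has $m$ undecided edges. Lemma~\ref{lem:count} and Proposition~\ref{prop:lip} complete the proof.
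\end{proof}

\begin{example}[The bound is attained]
Let $G=\Z/p$ act on $\C^k$ by scalar multiplication, where $p>2k$ is prime. Here $m=2k$. A robust frame of size $N<p$ gives the equivariant map
\[
u\longmapsto\bigl(\nu_u(\{g^{-1}u\})\bigr)_{g\in G}
\]
from $S^{2k-1}$ to the $(N-1)$-skeleton of the simplex with vertex set $G$. The action on this skeleton is free, so (T5) gives $N\ge2k$. Hence $N(G,\C^k)=m$.
\end{example}

\begin{example}
For $\Or(d)$ acting on $\R^d\oplus\mathfrak{so}_d$, the step-two log-signatures of \cite{DPRT}, we have $m=d$. Thus $d$ weighted positions give an invariantization that is Lipschitz on the whole space, including the locus on which the moving frame of \cite{DPRT} is undefined.
\end{example}

\subsection{Equivariant averaging}

Let $\rho\colon G\to\Or(\ell)$ be a representation. A family of probability measures $\mu_v$ on $G$ acts on functions $f\colon V\to\R^\ell$ by
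\[
\mathcal Ef(v)=\int\rho(g)f(g^{-1}v)\,d\mu_v(g),
\]
and this fixes every equivariant $f$. In \cite{DLS}, continuity of $\mathcal Ef$ is obtained for $\SO(2)$ and $\SO(3)$ under an additional condition on $f$. No such condition is needed if one allows a further factor independent of $n$.

\begin{theorem}\label{thm:equi}
Let a closed subgroup $G\subset\Or(d)$ act on $V=\R^{d\times n}$. There are measures $\mu_v$ with at most $(\ell^2+1)^{d+1}nd$ atoms such that $\mathcal Ef$ is continuous and equivariant for every continuous $f$.
\end{theorem}

\begin{proof}
We may assume that $G$ is nontrivial. Use the tree and windows of Theorem~\ref{thm:main}. By Lemma~\ref{lem:rule}, the subspace of $\R^d$ fixed by the group of a node grows along each edge. So the tree has depth at most $d$.

At a node with group $H$, the projection $P$ onto the $H$-fixed vectors of $\R^\ell$ is the Haar average of $\rho$ over $H$. By Carath\'eodory's theorem, $P=\int\rho\,d\eta$ for a probability measure $\eta$ on $H$ with at most $\ell^2+1$ atoms. Put $\tilde f(x)=\int\rho(h)f(h^{-1}x)\,d\eta(h)$, and define
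\[
\mathcal Ef(x)=\tilde f(x)=Pf(x)\quad\text{if }x\in V^H,\qquad
\mathcal Ef(x)=\sum_iw_i(x)\,\rho(g_i)\,(\mathcal E_i\tilde f)(g_i^{-1}x)\quad\text{otherwise}.
\]
Here $\pi_i(x)=g_iH_i$, and $\mathcal E_i$ is the operator of the $i$th child.

By induction, $\mathcal E_i\tilde f$ is continuous and $H_i$-equivariant. Hence the formula does not depend on the choice of $g_i$, and $\mathcal Ef$ is $H$-equivariant. It is continuous off $V^H$, since $g_i$ can locally be chosen continuously.

Moreover, $\mathcal Ef(x)$ is a convex combination of vectors $\rho(g)\tilde f(g^{-1}x)$ with $g\in H$. As $x\to x_0\in V^H$, these converge uniformly in $g$ to $\rho(g)Pf(x_0)=Pf(x_0)$. This proves continuity on $V^H$.

At most $nd$ terminal nodes are reached from the root, and each contributes at most $(\ell^2+1)^{d+1}$ group elements.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Passing to a slice}

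Robust frames descend to relative sections.

\begin{lemma}\label{lem:slice}
Let $p\in V$ and $H=G_p$, and let $U$ be an $H$-invariant subspace of the normal space $\mathcal N=(T_pGp)^\perp$. Then $N(H,U)\le N(G,V)$. If $(G,V)$ has a robust frame with discrete weights, then so does $(H,U)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a robust frame. After pushing all its measures forward by one element of $G$, we may assume that $p$ is an atom of $\nu_p$. Choose a neighbourhood $O$ of $p$ in $Gp$ that contains no other atom and has a continuous section $\gamma\colon O\to G$ of the orbit map.

By the tubular neighbourhood theorem \cite{Bre}, the map $(o,u)\mapsto\gamma(o)(p+u)$ identifies the product of $O$ and a small ball in $\mathcal N$ with an open subset of $V$. The orbit of $p+u$ meets this set in $O\times Hu$.

Take a continuous compactly supported function $\chi\colon O\to[0,1]$ equal to $1$ near $p$. For small $u\in U$, multiply $\nu_{p+u}$ by $\chi(o)$, project to the second factor, and normalize. The normalizing mass tends to $\nu_p(\{p\})>0$ as $u\to0$. We obtain a continuous $H$-invariant family of probability measures on the orbits $Hu$, with no more atoms than before. Restrict it to a small sphere in $U$ and extend it by scaling. The result is a robust frame for $(H,U)$.

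Suppose that the weights lie in $\frac1M\Z$. The mass of $\{0<\chi<1\}$ tends to zero as $u\to0$, so it vanishes for small $u$. The normalizing mass then lies in $\frac1M\Z$, and hence is constant for small $u$. Thus the new weights are discrete.
\end{proof}

\subsection{Groups of positive dimension}

\begin{proposition}\label{prop:cup}
Let $E\subset V$ be a compact invariant submanifold on which $G$ acts freely, and let $c\in H^*(E/G)$ be the pullback of a class of positive degree on $BG$.
\begin{enumerate}[label=(\roman*)]
\item If $(G,V)$ has a robust frame with discrete weights, then $c=0$.
\item If $(G,V)$ has a robust frame of size $N$, then $c^N=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q\colon E\to B=E/G$ be the projection. We first prove the following claim. Suppose that $A\subset B$ carries a continuous family of probability measures $\nu_b$ on the fibres of $q$, finitely supported and with weights in $\frac1M\Z$. Then $c|_A=0$.

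Let $Z\subset q^{-1}(A)$ be the set of all atoms. Each atom has mass at least $1/M$, so weak continuity shows that $Z$ is closed in $q^{-1}(A)$. Thus $q\colon Z\to A$ is proper with finite fibres, and $H^*(Z)=H^*(A;q_*\Q)$.

For $b'$ near $b$, the $\nu_{b'}$-mass of a small ball around an atom of $\nu_b$ lies in $\frac1M\Z$ and converges as $b'\to b$. It is therefore constant near $b$. It follows that integration against $\nu$ is a morphism of sheaves $q_*\Q\to\Q$, left inverse to the natural map $\Q\to q_*\Q$. Hence $H^*(A)\to H^*(Z)$ is injective. But $c$ pulls back to zero on $E$, because $E\to B\to BG$ is null-homotopic. So it pulls back to zero on $Z$, and the claim follows.

Part (i) is the case $A=B$. For (ii), let $B_j$ be the set on which the frame has exactly $j$ atoms. If $b'\in B_j$ is close to $b\in B_j$, then each of $j$ small disjoint balls around the atoms of $\nu_b$ has positive $\nu_{b'}$-mass, and so contains exactly one atom of $\nu_{b'}$. Thus the uniform measure on the support varies continuously on $B_j$. The claim gives $c|_{B_j}=0$ for $1\le j\le N$, and (T3) gives $c^N=0$.
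\end{proof}

\begin{theorem}\label{thm:rot}
Let $n\ge d\ge2$ and $V=\R^{d\times n}$.
\begin{enumerate}[label=(\roman*)]
\item For $G=\Or(d)$ and $G=\SO(d)$, we have $N(G,V)\ge\lfloor d/2\rfloor\lfloor(n-d)/2\rfloor+1$.
\item We have $N(\SO(d),V)\ge n-d+2$.
\item For every closed $G\subset\Or(d)$ of positive dimension, $N(G,V)>(n-d)/4$.
\end{enumerate}
There is no robust frame with discrete weights for $\SO(d)$. The same holds for $\Or(d)$ if $n\ge d+2$, and for the groups in \textup{(iii)} if $n\ge d+4$.
\end{theorem}

\begin{proof}
Let $E=\{X:XX^\top=I_d\}$. Every subgroup of $\Or(d)$ acts freely on $E$.

For (i), the quotient is $\mathrm{Gr}_d(\R^n)$ or its double cover. Pullback to a finite cover is injective on rational cohomology. Apply Proposition~\ref{prop:cup}(ii) to $p_1$ and use (T4).

For (ii), let $p=(e_1,\dots,e_{d-2},0,\dots,0)$, whose stabilizer is $\SO(2)$. The matrices supported in the last two rows and the last $n-d+2$ columns form an invariant subspace $U\cong\C^{n-d+2}$ of the normal space. The quotient of its unit sphere is $\C P^{n-d+1}$, and the Euler class $c$ satisfies $c^{n-d+1}\ne0$. Apply Proposition~\ref{prop:cup}(ii) and Lemma~\ref{lem:slice}.

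For (iii), the Stiefel manifold $E$ is $(n-d-1)$-connected, so $H^j(BG)\to H^j(E/G)$ is injective for $j\le n-d$. The class $p_1\in H^4(BG)$ of the representation $\R^d$ is not nilpotent. Indeed, on a circle subgroup with weights $m_1,m_2,\dots$ it restricts to $\sum m_i^2$ times the square of the generator. Hence $p_1^{\lfloor(n-d)/4\rfloor}\ne0$ on $E/G$.

The assertions on discrete weights follow from the same three classes, using Proposition~\ref{prop:cup}(i) and Lemma~\ref{lem:slice}.
\end{proof}

In particular $N(\SO(2),\R^{2\times n})=n$, so the planar frame of \cite{DLS} is optimal.

\subsection{Permutations}

Rational characteristic classes give nothing for a finite group. Instead we separate coincident points step by step, and force several atoms to split at each step. A \textbf{cluster} of a cloud is a maximal set of indices whose columns are equal.

\begin{lemma}\label{lem:split}
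Let $\nu$ be a robust frame for $(S_n,\R^{d\times n})$, $d\ge2$. Suppose that $v$ has a cluster $C$ of even size and that $\nu_v$ has $j$ atoms. Then there is a cloud $w$, with the same clusters except that $C$ is divided into two equal halves, such that $\nu_w$ has at least $j+\min(j,d-1)$ atoms.
\end{lemma}

\begin{proof}
For $\theta\in S^{d-1}$, obtain $v_\theta$ from $v$ by adding $\varepsilon\theta$ to half of the columns in $C$ and $-\varepsilon\theta$ to the other half. Then $v_\theta$ and $v_{-\theta}$ lie in the same orbit.

Choose small disjoint balls $B_x$ around the points $x$ of the finite orbit of $v$. If $\varepsilon$ is small, the following hold for every $\theta$: the cloud $v_\theta$ has the required clusters, its orbit lies in the union of the balls, and $\nu_{v_\theta}(B_x)>0$ for each atom $x$ of $\nu_v$.

For an atom $x$, fix an index $i$ in the cluster of $x$ that corresponds to $C$. Every point $y\in B_x$ of the orbit of $v_\theta$ has $i$th column $x_i\pm\varepsilon\theta$. The function
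\[
F_x(\theta)=\int_{B_x}\langle y_i-x_i,\theta\rangle\,d\nu_{v_\theta}(y)
\]
is continuous, and it is odd because $\nu_{v_{-\theta}}=\nu_{v_\theta}$. If $F_x(\theta)=0$, then both signs occur, so $B_x$ contains at least two atoms of $\nu_{v_\theta}$. By the Borsuk--Ulam theorem, any $\min(j,d-1)$ of the functions $F_x$ have a common zero $\theta$. Take $w=v_\theta$.
\end{proof}

\begin{theorem}\label{thm:perm}
For $d\ge2$,
\[
N(S_n,\R^{d\times n})\ge(d-1)\bigl(n-1-\log_2(nd)\bigr).
\]
If $n>d$ and $G_0\subset\Or(d)$ is closed, then
\[
N(S_n\times G_0,\R^{d\times n})\ge(d-1)\bigl(n-d-1-\log_2(nd)\bigr).
\]
\end{theorem}

\begin{proof}
Start with a cloud whose cluster sizes are the powers of two in the binary expansion of $n$. Lemma~\ref{lem:split} can be applied $t\ge n-1-\log_2n$ times before all clusters are singletons.

Put $t_0=\lceil\log_2(d-1)\rceil\le1+\log_2d$. If $t<t_0$, the asserted bound is not positive. Otherwise there are at least $d-1$ atoms after $t_0$ steps, and each later step adds at least $d-1$. We end with at least $(d-1)(t-t_0+1)$ atoms, which gives the first bound.

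For the second, take $p=(e_1,2e_2,\dots,de_d,0,\dots,0)$. Its first $d$ columns have distinct norms and span $\R^d$, so its stabilizer is $S_{n-d}$. Apply Lemma~\ref{lem:slice} to the matrices supported in the last $n-d$ columns.
\end{proof}

Combining Theorems~\ref{thm:main}, \ref{thm:rot} and \ref{thm:perm} determines the optimal order.

\begin{corollary}\label{cor:order}
There is an absolute constant $c>0$ such that, whenever $n\ge2d\ge4$,
\[
c\,nd\le N(G,\R^{d\times n})\le nd
\]
for each of the groups $\SO(d)$, $\Or(d)$, $S_n$, $S_n\times\SO(d)$ and $S_n\times\Or(d)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The lower bounds above are at least a fixed multiple of $nd$ once $n$ exceeds an absolute constant. Only finitely many pairs $(n,d)$ remain, and for these $N\ge1$ suffices.
\end{proof}

\section{Frames for point clouds}\label{sec:clouds}

The proof of Theorem~\ref{thm:main} does not say how short the windows must be. We now show that, at the cost of doubling the bound, they can be drawn at random from an explicit grid.

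\subsection{Random windows}

Consider a tree as in Section~\ref{sec:tree}, and let $k=\dim V$. Suppose that the rules along any branch from the root contain at most $T$ tests in total. Divide $[1,2]$ into $q$ equal intervals. Suppose that there are $M\ge k$ polynomials of degree at most $D$ whose signs at $v$ determine, at each node where $v$ has a state, whether this state is fixed and, if not, how each test compares with each grid point.

\begin{proposition}\label{prop:random}
Choose each window uniformly among the $q$ open grid intervals, the choices being $2kT$-wise independent. The resulting frame has size at most $2k$, except with probability at most
\[
\left(\frac{8eDM}{k}\cdot\frac{e^2T^2}{q^2}\right)^{k}.
\]
\end{proposition}

\begin{proof}
Fix a sign pattern. Inputs with this pattern have the same examined and undecided edges. Explore the examined edges one at a time from the root, revealing the window of each edge when it is examined.

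As long as fewer than $2k$ undecided edges have been found, the nodes reached so far lie on at most $2k$ branches. So if there are at least $2k$ undecided edges, then $2k$ of them occur among the first $2kT$ examinations.

These examinations read at most $2kT$ windows, so we may compute as if all windows were independent. Each examined edge is undecided with conditional probability at most $1/q$. The probability of finding $2k$ undecided edges is therefore at most
\[
\binom{2kT}{2k}q^{-2k}\le(eT/q)^{2k}.
\]
Sum over the sign patterns using (T2), and apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{Rotations}\label{sec:rot}

Let $G=\Or(d)$ or $\SO(d)$. At depth $j$ we use the subgroup $H=\Or(d-j)$ or $\SO(d-j)$ acting on the last $d-j$ coordinates. This is the chain of orthogonal groups used in \cite{DPRT}.

Let $r_i$ consist of the last $d-j$ coordinates of the $i$th column, and put
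\[
h_i=\frac{2n|r_i|^2}{\sum_l|r_l|^2},\qquad \pi_i=\frac{r_i}{|r_i|},\qquad 1\le i\le n.
\]
Here the unit sphere is identified with $H/H_i$, where $H_i$ is the stabilizer of $e_{j+1}$. Thus $s_i$ rotates $r_i$ to a positive multiple of $e_{j+1}$, and a branch of the tree is a run of the Gram--Schmidt process with pivoting. On $\{h_i>1/2\}$ we have $|x'|\le2\sqrt n\,|r_i|$. So this is a pivot rule with $\kappa=4n$ and $\lambda=1+2\sqrt n$. We may take $T=nd$.

Let $I$ be the list of earlier pivots, and let $\Gamma$ denote the Gram determinant of a list of columns of the input. Then $|r_i|^2=\Gamma(I,i)/\Gamma(I)$. Hence the polynomials
\[
\sum_l\Gamma(I,l)\qquad\text{and}\qquad 2n\Gamma(I,i)-\tau\sum_l\Gamma(I,l),
\]
with $\tau$ a grid point, are suitable for Proposition~\ref{prop:random}. We may take $D=2d$ and $M=3dn^dq$. The failure probability is then at most $(1000\,d^3n^{d+1}/q)^{nd}$.

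\subsection{Permutations}\label{sec:perm}

Let $G=S_n$. A node carries a partition of the column positions into consecutive blocks, and $H$ permutes each block. Let $\varrho$ be the largest range, that is, maximum minus minimum, of one coordinate within one block. It vanishes exactly on $V^H$.

For a block $B$, a coordinate $a$ and $1\le j<|B|$, let $\gamma$ be the gap between the $j$th and $(j+1)$st smallest values of that coordinate in $B$. The corresponding test is
\[
h=2n\gamma/\varrho.
\]
Its section moves the $j$ columns below the gap to the front of $B$, and its subgroup is that of the partition obtained by cutting $B$ there.

Some gap is at least $\varrho/n$, and the set of columns below a positive gap is locally constant. Also $\gamma\le\varrho$ and $|x'|\le\sqrt{nd}\,\varrho$. So this is a pivot rule with $\lambda=1$ and $\kappa=8n\sqrt{nd}$. The depth is less than $n$, and we may take $T=n^2d$.

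Let $\Delta$ and $\Delta'$ range over the differences of two entries in the same row. The linear forms $\Delta-\Delta'$ and $2n\Delta-\tau\Delta'$ determine all the required comparisons. Thus we may take $D=1$ and $M=3d^2n^4q$. The failure probability in Proposition~\ref{prop:random} is at most $(500\,d^3n^7/q)^{nd}$.

\begin{theorem}\label{thm:alg}
For $G=\Or(d)$, $\SO(d)$ or $S_n$ acting on $\R^{d\times n}$, there is a randomized construction of a robust frame with the following properties.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-2^{-nd}$, the frame has at most $2nd$ atoms at every input.
\item Its description has length polynomial in $n$ and $d$. On the event in \textup{(i)}, its atoms and weights can be computed with polynomially many arithmetic operations, comparisons and square roots.
\item Its Lipschitz constant is $(2nd)^{O(d)}$ for $\Or(d)$ and $\SO(d)$, and $(2nd)^{O(1)}$ for $S_n$.
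\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ be the least power of two exceeding $2000\,d^3n^{d+1}$ for the orthogonal groups, or $1000\,d^3n^7$ for $S_n$. The estimates of Sections~\ref{sec:rot} and \ref{sec:perm} give (i).

For (ii), an edge can be named by polynomially many bits. Regard these names as elements of a finite field of characteristic two with at least $q$ elements. Evaluate at them a uniformly random polynomial of degree less than $2kT$, and keep $\log_2q$ bits of each value. This produces $2kT$-wise independent windows from a description of polynomial length. The proof of Proposition~\ref{prop:random} shows that, outside its exceptional event, at most $2kT$ tests are examined at any input. Each test and each section takes polynomial time to evaluate.

For (iii), iterate Proposition~\ref{prop:lip} with $\varepsilon=1/q$. For the orthogonal groups the depth is at most $d$. For $S_n$ we have $\lambda=1$, so the contributions of the levels add.
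\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Corollary~\ref{cor:order} determines the size of an optimal robust frame up to an absolute constant. For $S_n$, the ratio between our upper and lower bounds tends to $d/(d-1)$ as $n\to\infty$. We have not determined the exact constants in general. The most relevant case for applications is $\SO(3)$, where the optimal size lies between $n-1$ and $3n-3$.

Thin transition zones make a frame small, but they also make its weights steep. The Lipschitz constants of Theorem~\ref{thm:alg} are polynomial in $n$ for fixed $d$, with large exponents, and we make no claim about numerical performance. It would be useful to know the best trade-off between size and Lipschitz constant.

For the product groups $S_n\times\SO(d)$ and $S_n\times\Or(d)$ we have proved existence only. An efficient version for fixed $d$ would require explicit pivot rules that treat rotations and relabellings together. Likewise, the factor $(\ell^2+1)^{d+1}$ in Theorem~\ref{thm:equi} comes from averaging separately at each level of the tree, and we do not know whether an exponential dependence on $d$ is necessary.

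Finally, our frames preserve continuity and Lipschitz continuity, but need not preserve differentiability at points with large stabilizers. Models that predict forces as gradients would benefit from knowing the least size of a frame that preserves the class $C^1$.

\end{document}
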